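\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\AST}{\mathtt{AST}}
\newcommand{\bAST}{\mathtt{bAST}}
\newcommand{\iAST}{\mathtt{iAST}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\Proc}{\operatorname{Proc}}
\newcommand{\ndp}{\operatorname{dp}}
\newcommand{\np}{\operatorname{np}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\at}[2]{#1\langle #2\rangle}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }{\qed\par}

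\title{A Short Proof of the Annotated Dependency Pair Framework for
Full Almost-Sure Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the ADP Framework for Full $\AST$}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Annotated dependency pairs (ADPs) allow modular proofs of almost-sure
termination ($\AST$) for probabilistic term rewrite systems. Kassing and Giesl
showed that the ADP framework is sound and complete for full rewriting, both
with arbitrary and with basic start terms. We give a short, self-contained proof
of this result. It rests on two facts: an ADP problem is $\AST$ iff almost
every path rewrites at annotations only finitely often, and every other path
contains an ordinary chain of dependency pairs. The processors can then be
justified one path at a time. The partition lemma, the starting lemma, and the
induction over the dependency graph are no longer needed.
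\end{abstract}

\section{Introduction}

Termination proofs for term rewrite systems (TRSs) are usually found with
dependency pairs (DPs) \cite{AG00,GTSF06}. A \emph{chain criterion} turns a TRS
into a DP problem, and \emph{processors} then split and simplify this problem.
For probabilistic TRSs (PTRSs) \cite{BG05,ADY20}, the corresponding goal is
\emph{almost-sure termination} ($\AST$), i.e., termination with probability~$1$.

DPs were carried over to innermost rewriting with PTRSs in \cite{KG23}, and
refined to \emph{annotated dependency pairs} (ADPs) in \cite{KDG24}. In
\cite{KG24}, Kassing and Giesl extended ADPs to \emph{full} rewriting, both for
$\AST$ and for $\AST$ from basic start terms ($\bAST$). Their main result is
that this framework is sound and complete. It comprises two chain criteria and
the processors based on dependency graphs, usable terms, usable rules,
reduction pairs, and probability removal. The journal article \cite{KG26} unifies
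the two evaluation strategies and adds further techniques.

The proof in \cite{KG24} works throughout with \emph{chain trees}, in which
\emph{every} infinite path must rewrite at annotations infinitely often. Deleting
annotations can destroy this property, so it has to be restored repeatedly. This
is done with a partition lemma from the full version of \cite{KG23}, which in
turn yields a starting lemma. The dependency graph processor then needs a
composition result for sets of components and nested inductions over the graph.
The dependency graph and the usable terms processor each need a relabeling
construction with its own invariant. For reduction pairs, four of the five parts
of the proof are taken from the full version of \cite{KG23}.

In the current paper, we prove the whole result without any of these lemmas. We
drop the condition on infinite paths and call a path \emph{live} if it happens to
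satisfy it. The proof then has three steps.
\begin{enumerate}
\item $\AST$ means that live paths have probability $0$ (Lemma~\ref{lem:live}).
\item On a live path, one can follow a single annotation and its successors
through infinitely many rewrite steps. This \emph{thread} is an ordinary DP chain
(Lemma~\ref{lem:thread}).
\item A thread survives the deletion of all annotations that it does not use.
Since a countable union of null sets is null, the simplified problem may be
chosen separately for each path (Thm.~\ref{thm:erase}).
\end{enumerate}
Afterwards, the dependency graph, usable terms, and probability removal processors
take a few lines each, for $\AST$ and $\bAST$ together. Only reduction pairs need
another probabilistic argument, which we also give in full.

Several ingredients have precursors. Lemma~\ref{lem:live} cuts a tree with a
summable loss of probability, as in Egorov's theorem. Such cuts also underlie the
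partition lemma of \cite{KG23} and a related construction in \cite{KGmod}.
Successors of annotations are a variant of descendants in rewriting
\cite{Terese}, and they are close to the origin graphs used for relative
termination in \cite{KVG24}. The term ``thread'' is borrowed from size-change
termination \cite{LJB01}. Lemma~\ref{lem:mart} is a variant of the supermartingale
rule of \cite{MMKK18}, on which \cite{KG24} relies as well, and the exponential
transformation in its proof is used in \cite{HFC18}. Our contribution is the
reduction of the framework to statements about single paths.

Sect.~\ref{sec:prelim} fixes the notation. Sect.~\ref{sec:adp} presents ADPs,
the chain criteria (Thm.~\ref{thm:chain}), and our lemmas on paths.
Sect.~\ref{sec:framework} treats the processors
(Thm.~\ref{thm:dg}, \ref{thm:ut}, \ref{thm:ur}, \ref{thm:rp}, and~\ref{thm:pr}).
These six theorems together are the main result of \cite{KG24}. We conclude in
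Sect.~\ref{sec:concl}. App.~\ref{app:ex} shows by an example why we use the
rewrite relation from the appendix of \cite{KG24}, and App.~\ref{app:proofs}
contains all proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Term Rewriting}

We use the standard notation of \cite{BN98} for terms over a finite signature
$\Sigma$, positions, substitutions, and rewriting. The signature is split into
\emph{defined symbols}, which include the roots of all left-hand sides, and
\emph{constructors}. For a PTRS, the defined symbols are exactly these roots, and
the split stays fixed when processors are applied. A term is \emph{basic} if its
root is defined and it contains no other occurrence of a defined symbol.

Every defined symbol $f$ has an \emph{annotated} copy $f^\#$, also written $F$.
For a term $s$ that may contain annotated symbols, $\Ann(s)$ is the set of their
positions, and $\flat(s)$ is $s$ without annotations. For a term $t$ over $\Sigma$
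with a defined root, $t^\#$ is $t$ with its root annotated. For
$\tau\in\Ann(s)$ we put
\[ \at{s}{\tau} \;=\; (\flat(s|_\tau))^\#. \]
Substitutions never introduce annotations.

A \emph{DP problem} $(\mathcal D,\R)$ consists of a set $\mathcal D$ of rules
$\ell^\#\to t^\#$ and a TRS $\R$. An \emph{infinite chain} is a sequence of rules
$\ell_n^\#\to t_n^\#$ from $\mathcal D$ with substitutions $\sigma_n$ such that
$t_n^\#\sigma_n\to_\R^*\ell_{n+1}^\#\sigma_{n+1}$ for all $n\in\mathbb N$. The
problem is \emph{terminating} if it has no infinite chain.

\subsection{Probabilistic Term Rewriting}

A PTRS $\R$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$. Here
$\ell$ is not a variable, all variables of the $r_j$ occur in $\ell$, and the
$p_j$ are positive with sum $1$. If $s|_\pi=\ell\sigma$, then $s$ rewrites to
$\{p_1:s[r_1\sigma]_\pi,\dots,p_k:s[r_k\sigma]_\pi\}$. A rule \emph{duplicates} a
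variable that occurs more often in some $r_j$ than in $\ell$, and $\R$ is
\emph{non-duplicating} if no rule duplicates a variable.

In a \emph{rewrite sequence tree} (RST) $\T$, each node $v$ carries a probability
$p_v$ and a term $t_v$. The root has probability $1$. Each inner node $v$ performs
a rewrite step $t_v\to\{p_1:t_{w_1},\dots,p_k:t_{w_k}\}$, where $w_1,\dots,w_k$ are
its children and $p_{w_j}=p_v\cdot p_j$. Leaves need not be normal forms. So
\emph{truncating} an RST, i.e., deleting everything strictly below some of its
nodes, yields an RST again. Let $|\T|$ be the sum of $p_v$ over all leaves $v$.

$\R$ is $\AST$ if $|\T|=1$ for all RSTs, and $\bAST$ if this holds for all RSTs
that start with a basic term. $\R$ is \emph{weakly spare} if, in RSTs that start
with a basic term, duplicated variables are only instantiated by normal forms.

By a \emph{path} we mean a maximal path from the root. We use the usual measure
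of a countable Markov chain \cite[Ch.~10]{BK08}: there is a probability measure
$\Pr$ on the paths of $\T$ such that the set of paths through any node $v$ has
probability $p_v$. Thus, the infinite paths have probability $1-|\T|$. Apart from
elementary properties of measures, this is the only result that we import.

\section{Probabilistic Annotated Dependency Pairs}\label{sec:adp}

Sect.~\ref{sec:chains} states the definitions and chain criteria of \cite{KG24}.
Sect.~\ref{sec:paths} introduces the three lemmas on which our proof is built.

\subsection{ADPs and Chains}\label{sec:chains}

\begin{definition}[ADPs]
An \emph{ADP} $\alpha=\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ is a probabilistic rule
whose right-hand sides may contain annotated symbols, with a flag
$m\in\{\true,\false\}$. The \emph{annotations of $\alpha$} are the pairs
$(j,\rho)$ with $\rho\in\Ann(r_j)$. Deleting all of them yields $\flat(\alpha)$.
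For a PTRS $\R$, the set $\DP(\R)$ is obtained by annotating all defined symbols
in all right-hand sides and setting all flags to $\true$.
\end{definition}

A \emph{variable reposition function} (VRF) for $\alpha$ is a family
$(\varphi_j)_{1\le j\le k}$, where $\varphi_j$ maps each variable position of
$\ell$ either to $\bot$ or to a position of the same variable in $r_j$. It need not
be injective. We describe a rewrite step by what happens to each single annotation.

\begin{definition}[Rewriting with ADPs]\label{def:step}
Let $\alpha$ be an ADP as above with a VRF $(\varphi_j)_j$, and let
$\flat(s|_\pi)=\ell\sigma$. The \emph{$j$-successors} of a position
$\tau\in\Ann(s)$ are:
\begin{itemize}
\item[]\textup{(s1)} all $\pi.\rho$ with $\rho\in\Ann(r_j)$, if $\tau=\pi$;
\item[]\textup{(s2)} $\tau$, if $\tau$ is parallel to $\pi$;
\item[]\textup{(s3)} $\tau$, if $\tau$ is strictly above $\pi$ and $m=\true$;
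\item[]\textup{(s4)} $\pi.\varphi_j(\rho).\chi$, if $\tau=\pi.\rho.\chi$ for a
variable position $\rho$ of $\ell$ with $\varphi_j(\rho)\neq\bot$.
\end{itemize}
In all other cases $\tau$ has no $j$-successor. Then $s$ \emph{rewrites} to
$\{p_1:t_1,\dots,p_k:t_k\}$, where $t_j$ is the term
$\flat(s)[\flat(r_j)\sigma]_\pi$, annotated exactly at the $j$-successors of the
positions in $\Ann(s)$.
\end{definition}

Distinguishing whether $\pi$ is annotated and whether $m=\true$ gives the four
cases $(\mathbf{at})$, $(\mathbf{af})$, $(\mathbf{nt})$, $(\mathbf{nf})$ of the
relation for which the processors are proved in the appendix of \cite{KG24}. The
main text of \cite{KG24} omits $(\mathbf{nf})$, where $\pi$ is not annotated and
$m=\false$. This makes no difference if all flags are $\true$. So it affects
neither the chain criteria nor any problem that the processors for $\AST$ derive from
$\DP(\R)$. In general, however, $(\mathbf{nf})$ is necessary, see
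App.~\ref{app:ex}.

\begin{example}\label{ex:run}
Consider the following two ADPs, which stem from an example in \cite{KG24}:
\[
\sy g\to\{\tfrac34:\sy D(\sy G),\ \tfrac14:\sy 0\}^\true,\qquad
\sy d(\sy d(x))\to\{1:\sy c(x,\sy G)\}^\true.
\]
With $\varphi_1(1.1)=1$, the term $\sy D(\sy D(\sy G))$ rewrites to
$\{1:\sy c(\sy G,\sy G)\}$. Position $\varepsilon$ has the successor $2$ by (s1),
position $1.1$ has the successor $1$ by (s4), and position $1$ has none.
\end{example}

From now on, a \emph{tree} is like an RST, but with steps as in
Def.~\ref{def:step}. For each inner node we fix the ADP, VRF, substitution, and
position that it uses. The node is an \emph{$A$-node} if this position is
annotated. A path is \emph{live} if it contains infinitely many $A$-nodes, and a
\emph{chain tree} is a tree in which all infinite paths are live.

\begin{definition}[ADP Problems]
An \emph{ADP problem} is a finite set $\PP$ of ADPs. It is $\AST$ if $|\T|=1$ for
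all chain trees that use only $\PP$.

A \emph{basic ADP problem} is a pair $(\II,\PP)$ of finite sets of ADPs. It is
$\bAST$ if $|\T|=1$ for all chain trees that start with $t^\#$ for a basic term
$t$, use only $\II\cup\PP$, and use $\PP$ at all but finitely many inner nodes.
\end{definition}

\begin{theorem}[Chain Criteria for $\AST$ and $\bAST$]\label{thm:chain}
A non-duplicating PTRS $\R$ is $\AST$ iff $\DP(\R)$ is $\AST$. A weakly spare PTRS
$\R$ is $\bAST$ iff $(\varnothing,\DP(\R))$ is $\bAST$.
\end{theorem}

\subsection{Live Paths and Threads}\label{sec:paths}

To treat both properties at once, let a \emph{problem} be an ADP problem $\PP$ or
a basic ADP problem $(\II,\PP)$, and let $\ZZ$ stand for $\AST$ or $\bAST$,
respectively. The \emph{trees of} $\PP$ are all trees that use $\PP$ at all but
finitely many inner nodes. The remaining nodes may use arbitrary ADPs. The
\emph{trees of} $(\II,\PP)$ are those trees of $\PP$ that use only $\II\cup\PP$ and
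start with $t^\#$ for a basic term $t$. These trees need \emph{not} be chain trees.
As trees are finitely branching, each of them uses only $\PP$ from some depth on.

\begin{lemma}[Live Path Lemma]\label{lem:live}
A problem is $\ZZ$ iff in each of its trees, the live paths have probability $0$.
\end{lemma}

Next we look inside a single path. For a set $\SSS$ of ADPs, the TRS $\np(\SSS)$
contains the rules $\ell\to\flat(r_j)$ for all ADPs of $\SSS$ with the flag
$\true$ and all $j$. The set $\ndp(\SSS)$ contains $\ell^\#\to\at{r_j}{\rho}$ for
every annotation $(j,\rho)$ of every ADP of $\SSS$.

\begin{definition}[Threads]
Let $v_0,v_1,\dots$ be an infinite path, where $v_n$ rewrites at position $\pi_n$
and $v_{n+1}$ is its $j_n$-th child. A \emph{thread} is a sequence of positions
$\tau_n\in\Ann(t_{v_n})$, $n\ge 0$, such that each $\tau_{n+1}$ is a
$j_n$-successor of $\tau_n$, and $\tau_n=\pi_n$ for infinitely many $n$. Each such
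$n$ is a \emph{call} of the thread. Here we have $\tau_{n+1}=\pi_n.\rho$ for an
annotation $(j_n,\rho)$ of the ADP at $v_n$, and we say that the call \emph{uses}
this ADP and this annotation.
\end{definition}

\begin{example}
With the ADPs of Ex.~\ref{ex:run}, consider the path
$\sy G,\ \sy D(\sy G),\ \sy D(\sy D(\sy G)),\ \sy c(\sy G,\sy G),\dots$ that keeps
repeating these three steps on the leftmost $\sy G$. It has a thread beginning
with $\varepsilon,\ 1,\ 1.1,\ 1$. The first two steps are calls, whereas the third
one only moves the thread.
\end{example}

\begin{lemma}[Thread Lemma]\label{lem:thread}
An infinite path is live iff it has a thread. Moreover, let $n<n'$ be consecutive
calls of a thread, where $n$ uses the annotation $(j,\rho)$ of
$\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ and $n'$ uses an ADP with left-hand side
$\ell'$. If the nodes between them use only ADPs from $\SSS$, then the
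substitutions $\sigma,\sigma'$ at $v_n,v_{n'}$ satisfy
\begin{equation}\label{eq:link}
\at{r_j}{\rho}\,\sigma\ \to^*_{\np(\SSS)}\ \ell'^{\#}\sigma'.
\end{equation}
\end{lemma}

Finally, whether a step of Def.~\ref{def:step} is possible depends neither on
annotations nor on flags. So in any tree, we can replace the ADP $\alpha_v$ at each
inner node $v$ by an ADP $\beta_v$ that differs from it only in annotations and flag.
We keep the start term and all VRFs, substitutions, and positions, and recompute
the annotations from the root downwards. We call the result a \emph{replay}. It
has the same paths and the same measure $\Pr$. We write $\alpha\sqsubseteq\beta$
if $\beta$ results from $\alpha$ by adding annotations (possibly none) and possibly
changing the flag from $\false$ to $\true$.

\begin{lemma}[Replay Lemma]\label{lem:replay}
\begin{itemize}
\item[\textup{(a)}] If $\alpha_v\sqsubseteq\beta_v$ for all $v$, then every live
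path is live in the replay.
\item[\textup{(b)}] If no flag is changed and for each call $n$ of a thread,
$\beta_{v_n}$ still has the annotation used by this call, then the thread is also
a thread in the replay.
\end{itemize}
\end{lemma}

\section{The ADP Framework for Full Rewriting}\label{sec:framework}

A \emph{processor} $\Proc$ maps a problem $\QQ$ to a finite set of problems. It is
\emph{sound} if $\QQ$ is $\ZZ$ whenever all problems in $\Proc(\QQ)$ are, and
\emph{complete} if the converse holds. Most processors just delete annotations, and
one theorem covers all of these.

Let $\QQ$ and $\QQ'$ be either $\PP$ and $\PP'$, or $(\II,\PP)$ and $(\II',\PP')$.
We call $\QQ'$ \emph{weaker} than $\QQ$ if every ADP of $\PP'$ is $\sqsubseteq$ some
ADP of $\PP$ and, in the basic case, every ADP of $\II'$ is $\sqsubseteq$ some ADP of
$\II\cup\PP$.

\begin{definition}[Erasures]
An \emph{erasure} from $\QQ$ to $\QQ'$ is a pair $(a,b)$ of maps on ADPs that may
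delete annotations, but change nothing else. We require $b:\PP\to\PP'$. For $\bAST$
we require $a:\II\cup\PP\to\II'\cup\PP'$, and for $\AST$ the map $a$ is the identity
on all ADPs. The erasure \emph{preserves} a thread if $a$ keeps the annotation used
by each of its calls, and $b$ does so for all but finitely many calls.
\end{definition}

\begin{theorem}[Deleting Annotations]\label{thm:erase}
\begin{itemize}
\item[\textup{(a)}] If $\QQ$ is $\ZZ$, then so is every weaker problem.
\item[\textup{(b)}] Consider finitely many erasures from $\QQ$ to problems that are
$\ZZ$. If in every tree of $\QQ$, almost every live path has a thread that is
preserved by one of these erasures, then $\QQ$ is $\ZZ$.
\end{itemize}
\end{theorem}

All processors below return only weaker problems. So part (a) shows that all of
them are complete, and only soundness remains to be proved.

\subsection{Dependency Graph Processor}

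The \emph{$\SSS$-dependency graph} has the ADPs of $\SSS$ as nodes. It has an edge
from $\alpha$ to $\alpha'$ if \eqref{eq:link} holds for some annotation $(j,\rho)$
of $\alpha$, the left-hand side $\ell'$ of $\alpha'$, and some $\sigma,\sigma'$. An
\emph{SCC} is a maximal non-empty set of nodes in which any two nodes, equal or not,
are connected by a non-empty walk. The calls of a thread eventually walk through the
$\PP$-dependency graph, so they end up in one SCC.

For $\bAST$, we must also retain the way to this SCC. For an SCC $\PP_i$ of the
$\PP$-dependency graph, let $\PP_i{\uparrow}$ consist of the maximal sets
$\JJ\subseteq(\II\cup\PP)\setminus\PP_i$ with the following property in the
$(\II\cup\PP)$-dependency graph: every ADP of $\JJ$ reaches $\PP_i$, and of any two
distinct ADPs of $\JJ$, one reaches the other.

\begin{theorem}[Dependency Graph Processor for $\AST$ and $\bAST$]\label{thm:dg}
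Let $\PP_1,\dots,\PP_n$ be the SCCs of the $\PP$-dependency graph and
$\overline{\PP_i}=\PP_i\cup\flat(\PP\setminus\PP_i)$. The following processors are
sound and complete:
\begin{align*}
\Proc_{\mathtt{DG}}(\PP)&=\{\overline{\PP_i}\mid 1\le i\le n\},\\
\Proc_{\mathtt{DG}}(\II,\PP)&=\{(\JJ\cup\flat(\II\setminus\JJ),\,\overline{\PP_i})
\mid 1\le i\le n,\ \JJ\in\PP_i{\uparrow}\}.
\end{align*}
\end{theorem}

\subsection{Usable Terms Processor}

An annotation $(j,\rho)$ of an ADP in $\SSS$ is \emph{usable} w.r.t.\ $\SSS$ if
\eqref{eq:link} holds for some $\sigma,\sigma'$ and the left-hand side $\ell'$ of
some ADP in $\SSS$ that has an annotation. Let $\mathcal T_{\mathtt{UT}}(\SSS)$
result from $\SSS$ by deleting all other annotations. Threads have no need for them,
because every call is followed by another one.

\begin{theorem}[Usable Terms Processor for $\AST$ and $\bAST$]\label{thm:ut}
The following processors are sound and complete:
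\[
\Proc_{\mathtt{UT}}(\PP)=\{\mathcal T_{\mathtt{UT}}(\PP)\},\qquad
\Proc_{\mathtt{UT}}(\II,\PP)=
\{(\mathcal T_{\mathtt{UT}}(\II\cup\PP),\,\mathcal T_{\mathtt{UT}}(\PP))\}.
\]
\end{theorem}

\subsection{Usable Rules Processor}

The \emph{usable rules} $\UU(\SSS)$ are the least subset of $\SSS$ that contains
every ADP of $\SSS$ with the flag $\true$ whose left-hand side has a root $f$ such
that $f$ or $f^\#$ occurs
\begin{itemize}
\item[(u1)] strictly below an annotated position in a right-hand side of $\SSS$, or
\item[(u2)] anywhere in a right-hand side of $\UU(\SSS)$.
\end{itemize}
This processor applies to $\bAST$ only, as shown in \cite{KG24}.

\begin{theorem}[Usable Rules Processor for $\bAST$]\label{thm:ur}
Let $\II'$ and $\PP'$ result from $\II$ and $\PP$ by setting the flag of every ADP
outside $\UU(\II\cup\PP)$ to $\false$. Then
$\Proc_{\mathtt{UR}}(\II,\PP)=\{(\II',\PP')\}$ is sound and complete.
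\end{theorem}

\subsection{Reduction Pair Processor}

A \emph{multilinear interpretation} $\Pol$ maps every symbol, annotated or not, to a
polynomial with coefficients in $\mathbb N$ that has degree at most $1$ in each
argument. Inequalities between polynomials must hold for all values in $\mathbb N$.
Let $\Sum(r)=\sum_{\rho\in\Ann(r)}\Pol(\at{r}{\rho})$.

\begin{theorem}[Reduction Pair Processor for $\AST$ and $\bAST$]\label{thm:rp}
Let $\Pol$ be a multilinear interpretation and $\PP=\PP_\ge\uplus\PP_>$. Assume that
every ADP $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ of $\PP$ satisfies:
\begin{itemize}
\item[\textup{(1)}] $\Pol(\ell^\#)\ge\sum_j p_j\cdot\Sum(r_j)$.
\item[\textup{(2)}] If it is in $\PP_>$, then there is a $j$ with
$\Pol(\ell^\#)>\Sum(r_j)$ and, if $m=\true$, also $\Pol(\ell)\ge\Pol(\flat(r_j))$.
\item[\textup{(3)}] If $m=\true$, then
$\Pol(\ell)\ge\sum_j p_j\cdot\Pol(\flat(r_j))$.
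\end{itemize}
Then the following processors are sound and complete:
\[
\Proc_{\mathtt{RP}}(\PP)=\{\PP_\ge\cup\flat(\PP_>)\},\qquad
\Proc_{\mathtt{RP}}(\II,\PP)=\{(\II\cup\PP_>,\ \PP_\ge\cup\flat(\PP_>))\}.
\]
\end{theorem}

Here we show that almost every path has only finitely many $A$-nodes that use $\PP_>$.
This follows from a lemma that holds for any tree.

\begin{lemma}[Descent Lemma]\label{lem:mart}
Let $Y$ map the nodes of a tree to $\mathbb N$ such that
$\sum_j p_j\,Y(w_j)\le Y(v)$ for each inner node $v$, where $w_j$ are its children
and $p_j=p_{w_j}/p_v$. Let $q>0$, and let $W$ be a set of nodes $v$ that have a child
$w_j$ with $p_j\ge q$ and $Y(w_j)<Y(v)$. Then almost every path contains only
finitely many nodes of $W$.
\end{lemma}

\begin{remark}
In \cite{KG24}, the reduction pair processor is also stated for innermost $\AST$,
where it is due to \cite{KDG24}. Our proof covers this case, too. Innermost steps
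are the steps of Def.~\ref{def:step} where all $\varphi_j$ are constantly $\bot$ and no
left-hand side of $\PP$ matches a proper subterm of $\ell\sigma$. This restriction
is stable under taking subtrees, truncations, and replays, and the processor does not
change the left-hand sides. So one can impose it on all trees in the proofs of
Lemma~\ref{lem:live}, Thm.~\ref{thm:erase}, and Thm.~\ref{thm:rp}.
\end{remark}

\subsection{Probability Removal Processor}

The last processor returns the empty set if an ordinary DP problem is terminating.
Its soundness is a restatement of the thread lemma.

\begin{theorem}[Probability Removal Processor for $\AST$ and $\bAST$]\label{thm:pr}
Let all ADPs of $\PP$ have the form $\ell\to\{1:r\}^m$. Then $\PP$ is $\AST$ iff
$(\ndp(\PP),\np(\PP))$ is terminating. In this case, $(\II,\PP)$ is $\bAST$ for
every $\II$.
\end{theorem}

\section{Conclusion}\label{sec:concl}

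We proved the ADP framework of \cite{KG24} for full rewriting by working with paths
instead of chain trees. The global condition on chain trees is handled once, in
Lemma~\ref{lem:live}. After that, the soundness of each processor comes down to the
observation in the following table.

\begin{center}
\small
\begin{tabular}{|l|l|}
\hline
Processor & Reason for soundness\\
\hline\hline
Dependency Graph & A thread ends up in one SCC.\\
Usable Terms & A thread eventually uses only usable annotations.\\
Usable Rules & The changed flags never affect an annotation.\\
Reduction Pairs & Almost surely, $\PP_>$ is used at finitely many $A$-nodes.\\
Probability Removal & A thread yields an infinite chain.\\
\hline
\end{tabular}
\end{center}

We did not consider the further processors of \cite{KG26}. Those that transform the
rules themselves are not instances of Thm.~\ref{thm:erase}, and it would be
interesting to see whether threads shorten their proofs as well.

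\appendix

\section{Example: The Case $(\mathbf{nf})$ Is Necessary}\label{app:ex}

According to \cite{KG24}, it does not matter for $\AST$ whether
$(\mathbf{nf})$-steps are allowed. The following example shows that it can matter,
because a VRF may merge annotations. Without these steps, Thm.~\ref{thm:ut} would be
false. None of the proofs in App.~\ref{app:proofs} depends on this example.

Let $\PP$ consist of the ADPs
\begin{align*}
\sy g&\to\{1:\sy E(\sy F(\sy a),\sy f(\sy A))\}^\true, &
\sy e(x,x)&\to\{1:x\}^\false,\\
\sy a&\to\{\tfrac12:\sy b,\ \tfrac12:\sy G\}^\true, &
\sy f(\sy b)&\to\{1:\sy G\}^\true.
\end{align*}
The term $\sy G$ rewrites to $\sy E(\sy F(\sy a),\sy f(\sy A))$, and then to
$\sy F(\sy A)$ by the VRF that maps both occurrences of $x$ to $\varepsilon$. Next we
get $\sy F(\sy G)$ or $\sy F(\sy b)$, and the latter rewrites to $\sy G$. So we always
reach a new $\sy G$, using only $A$-nodes. Repeating this gives a chain tree without
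leaves. Hence $\PP$ is not $\AST$ and $(\varnothing,\PP)$ is not $\bAST$, with or
without $(\mathbf{nf})$.

The only annotation that is not usable is $\sy E$. So
$\PP'=\mathcal T_{\mathtt{UT}}(\PP)$ has $\sy e$ in its place. We show that $|\T|=1$
for every chain tree $\T$ that uses only $\PP'$ and has no $(\mathbf{nf})$-step. Thus,
without $(\mathbf{nf})$ the processor would be unsound for both $\AST$ and $\bAST$.

Interpret $\sy G$ and $\sy b$ by $2$, $\sy A$ and $\sy a$ by $1$, $\sy F(x)$ by $x$,
and all other symbols by $0$. Then $\PP'$ satisfies (1) and (3) of
Thm.~\ref{thm:rp}. So the function $Y$ from the proof of that theorem does not
increase in expectation. Let $W$ be the set of nodes having a child with a smaller
value of $Y$. By Lemma~\ref{lem:mart} with $q=\frac12$, it suffices to show that every
live path contains infinitely many nodes of $W$.

Each $\sy e$-step consumes an annotated symbol $\sy E$, and $\PP'$ creates none. So a
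path has only finitely many $\sy e$-steps. After the last one, annotations no longer
move, as the other ADPs have no variables. A thread has infinitely many calls with the
$\sy g$-ADP, and after each of them it continues with $\sy F(\sy a)$ or with the
$\sy A$ in $\sy f(\sy A)$. In both cases, this occurrence of $\sy a$ or $\sy A$ is
rewritten later on. One child of that step lowers the value of the thread's annotation
from $1$ to $0$, namely the child with $\sy F(\sy g)$ or with $\sy f(\sy b)$,
respectively. Annotations further above keep their values, since $\sy f$ is interpreted
by a constant. So this step is in $W$, as required.

\section{Proofs}\label{app:proofs}

We record two immediate consequences of Def.~\ref{def:step}. Let $\tau'$ be a
$j$-successor of $\tau$ in a step from $s$.
\begin{itemize}
\item[(F1)] If $\tau=\pi$ and $\tau'=\pi.\rho$, then $\at{s}{\tau}=\ell^\#\sigma$ and
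$\at{t_j}{\tau'}=\at{r_j}{\rho}\,\sigma$.
\item[(F2)] If $\tau\ne\pi$, then $\tau'$ is the only $j$-successor of $\tau$. In the
cases (s2) and (s4) we have $\at{t_j}{\tau'}=\at{s}{\tau}$. In the case (s3), we have
$m=\true$, and $\at{t_j}{\tau'}$ results from $\at{s}{\tau}$ by replacing an
occurrence of $\ell\sigma$ strictly below the root by $\flat(r_j)\sigma$.
\end{itemize}

\begin{pf}{Thm.~\ref{thm:chain} (Chain Criteria)}
Deleting all annotations from a chain tree for $\DP(\R)$ gives an RST with the same
leaf probabilities. This proves ``only if'' in both statements.

For ``if'', take an RST, with a basic start term in the second statement. In both
cases, its steps instantiate duplicated variables by normal forms only. Annotate all
defined symbols of the start term and perform the same steps with $\DP(\R)$. Choose
each VRF such that for every non-duplicated variable $x$ occurring in $r_j$, the map
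$\varphi_j$ sends the occurrences of $x$ in $\ell$ \emph{onto} those in $r_j$. All
other positions are sent to $\bot$.

We claim that every reducible subterm with a defined root is annotated at its root.
This holds initially. If it holds before a step, then $\pi$ is annotated. Consider such
a subterm after the step. If its position is parallel to or strictly above $\pi$, then
the subterm at this position was reducible before, and (s2) or (s3) applies. If its
root comes from $r_j$, then (s1) applies. Otherwise it lies in some $\sigma(x)$. Then
$\sigma(x)$ is reducible, so $x$ is not duplicated, and (s4) applies by the choice of
$\varphi_j$. This proves the claim.

So all inner nodes are $A$-nodes, and we have obtained a chain tree with the same
leaf probabilities as the RST. If the start term $t$ is basic, it starts with
$t^\#$.
\end{pf}

\begin{pf}{Lemma~\ref{lem:live} (Live Path Lemma)}
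The chain trees in the definition of $\ZZ$ are trees of the problem, and all their
infinite paths are live. This proves ``if''.

Conversely, let $\T$ be a tree of the problem in which the set $L$ of live paths has
probability $\delta>0$. For $\AST$, we may assume that $\T$ uses only $\PP$. Indeed,
this is true below some depth, and in one of the finitely many subtrees rooted at that
depth (with rescaled probabilities), the live paths have positive probability.

For fixed $i\ge1$, the set of live paths with fewer than $i$ $A$-nodes at depths below
$n$ decreases to $\varnothing$ as $n\to\infty$. So we can choose $n_i$ such that for
$n=n_i$ this set has probability at most $\delta/2^{i+1}$. For all $i$, truncate $\T$
at every node of depth $n_i$ that has fewer than $i$ $A$-nodes among its proper
ancestors. In the resulting tree $\T'$, each infinite path has at least $i$ $A$-nodes
for every $i$. So $\T'$ is a chain tree. The paths of $L$ that were cut have
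probability at most $\sum_{i\ge1}\delta/2^{i+1}=\delta/2$, and the other paths of $L$
meet no leaf of $\T'$. Hence $|\T'|\le1-\delta/2$, and the problem is not $\ZZ$.
\end{pf}

\begin{pf}{Lemma~\ref{lem:thread} (Thread Lemma)}
Every call is at an $A$-node, so a path with a thread is live. For the converse, we
argue as for K\H{o}nig's lemma. Given a live path, consider the graph of all pairs
$(n,\tau)$ with $\tau\in\Ann(t_{v_n})$, with edges from $(n,\tau)$ to $(n+1,\tau')$ for
all $j_n$-successors $\tau'$ of $\tau$. Call $(n,\tau)$ \emph{active} if $\tau=\pi_n$,
and \emph{rich} if it reaches infinitely many active pairs.

There are infinitely many active pairs, and each is reachable from one of the finitely
many pairs with $n=0$. So one of these is rich. Every pair has finitely many outgoing
edges, so every rich pair has an edge to a rich pair. This gives an infinite walk
$(0,\tau_0),(1,\tau_1),\dots$ of rich pairs. Suppose that from some $n$ on, none of them
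is active. By (F2), each of these pairs has only one outgoing edge. Then
$(n,\tau_n)$ reaches nothing but the rest of the walk, which contradicts richness. So
$\tau_0,\tau_1,\dots$ is a thread.

For \eqref{eq:link}, consider the terms $\at{t_{v_i}}{\tau_i}$ for $n<i\le n'$. By (F1),
the first is $\at{r_j}{\rho}\,\sigma$ and the last is $\ell'^{\#}\sigma'$. By (F2), each
of them either equals the next one or rewrites to it with $\np(\SSS)$.
\end{pf}

\begin{pf}{Lemma~\ref{lem:replay} (Replay Lemma)}
(a) Passing from $\alpha_v$ to $\beta_v$ can only add successors. By induction on the
depth, every annotated position is annotated in the replay. So $A$-nodes remain
$A$-nodes.

(b) By induction on $n$, the position $\tau_n$ is annotated in the replay and has
$\tau_{n+1}$ as a $j_n$-successor. At calls, the latter holds by assumption. At other
steps it holds because (s2)--(s4) do not depend on the annotations of the ADP.
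\end{pf}

\begin{pf}{Thm.~\ref{thm:erase} (Deleting Annotations)}
(a) Take a tree of the weaker problem. Replay it, replacing each ADP from $\PP'$ by a
$\sqsubseteq$-larger one from $\PP$. At the finitely many other inner nodes, keep the ADP
(for $\AST$) or take a $\sqsubseteq$-larger one from $\II\cup\PP$ (for $\bAST$). The
replay is a tree of $\QQ$, and it retains all live paths by
Lemma~\ref{lem:replay}(a). Now apply Lemma~\ref{lem:live} to both problems.

(b) Let $\T$ be a tree of $\QQ$ that uses only $\PP$ from depth $H_0$ on. For one of the
given erasures $e=(a,b)$ and $H\ge H_0$, let $\T_{e,H}$ be the replay that applies $a$ to
the ADPs at depths below $H$, and $b$ to all others. This is a tree of the problem to
which $e$ leads. By Lemma~\ref{lem:live}, its live paths form a null set $L_{e,H}$.

If a path of $\T$ has a thread that is preserved by $e$, then by
Lemma~\ref{lem:replay}(b) it lies in $L_{e,H}$ for all sufficiently large $H$. So up to a
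null set, the live paths of $\T$ are covered by the countably many null sets $L_{e,H}$.
By Lemma~\ref{lem:live}, $\QQ$ is $\ZZ$.
\end{pf}

\medskip
Completeness in Thm.~\ref{thm:dg}, \ref{thm:ut}, \ref{thm:ur}, and \ref{thm:rp} follows from
Thm.~\ref{thm:erase}(a). So we only prove soundness.

\begin{pf}{Thm.~\ref{thm:dg} (Dependency Graph Processor)}
For each SCC $\PP_i$, let $b$ keep the ADPs of $\PP_i$ and apply $\flat$ to all others.
For $\bAST$ and each $\JJ\in\PP_i{\uparrow}$, let $a$ keep the ADPs of $\JJ\cup\PP_i$ and
apply $\flat$ to all others. These are erasures to the problems returned by the
processor. By Lemma~\ref{lem:thread} and Thm.~\ref{thm:erase}(b), it suffices to show that
each thread is preserved by one of them.

Let $\alpha_0,\alpha_1,\dots$ be the ADPs used by its calls. By \eqref{eq:link} with
$\SSS=\PP$, this sequence is eventually a walk in the finite $\PP$-dependency graph. So
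all but finitely many $\alpha_n$ lie in a single SCC $\PP_i$, which settles $\AST$. For
$\bAST$, the entire sequence is a walk in the $(\II\cup\PP)$-dependency graph, by
\eqref{eq:link} with $\SSS=\II\cup\PP$. So the $\alpha_n$ outside $\PP_i$ all reach
$\PP_i$, and of any two of them, one reaches the other. Hence they are contained in some
$\JJ\in\PP_i{\uparrow}$.
\end{pf}

\begin{pf}{Thm.~\ref{thm:ut} (Usable Terms Processor)}
Let $b$ delete the annotations that are not usable w.r.t.\ $\PP$. For $\bAST$, let $a$
delete those that are not usable w.r.t.\ $\II\cup\PP$. Each call of a thread is followed
by another call, whose ADP has an annotation. So by \eqref{eq:link}, all but finitely many
calls use an annotation that is usable w.r.t.\ $\PP$. For $\bAST$, all calls use one that
is usable w.r.t.\ $\II\cup\PP$. Thus $(a,b)$ preserves every thread, and
Thm.~\ref{thm:erase}(b) applies.
\end{pf}

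\begin{pf}{Thm.~\ref{thm:ur} (Usable Rules Processor)}
Let $\UU=\UU(\II\cup\PP)$. Call a symbol $f\in\Sigma$ \emph{good} if $\UU$ contains all ADPs
of $\II\cup\PP$ with the flag $\true$ whose left-hand side has the root $f$. Constructors
are good, and so are the symbols in (u1) and (u2). We claim that for every term $s$ in a
tree of $(\II,\PP)$ and every $\tau\in\Ann(s)$, all function symbols below the root of
$\at{s}{\tau}$ are good.

This holds for the start term, since it is basic. Consider a successor of $\tau$. In the
case (s1), the symbols below it come from $r_j$ and are good by (u1), or they come from
$\sigma$ and were strictly below $\tau$ before. In the cases (s2) and (s4), the subterm is
unchanged. In the case (s3), the root of $\ell$ is good and $m=\true$. So the ADP is in
$\UU$, and the new symbols are good by (u2). This proves the claim.

Hence, an ADP outside $\UU$ with the flag $\true$ is never applied strictly below an
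annotation. Replaying it with the flag $\false$ therefore changes no term of the tree. So
every tree of $(\II,\PP)$ has a replay with the same live paths that is a tree of
$(\II',\PP')$, and Lemma~\ref{lem:live} gives soundness.
\end{pf}

\begin{pf}{Lemma~\ref{lem:mart} (Descent Lemma)}
Let $v_0$ be the root. For any real function $g$ on the nodes and any finite truncation
of the tree, telescoping gives
\begin{equation}\label{eq:tel}
\sum_{w\text{ leaf}}p_w\,g(w)-g(v_0)\;=\;
\sum_{v\text{ inner}}p_v\Bigl(\sum_j p_j\,g(w_j)-g(v)\Bigr).
\end{equation}
First take $g=Y$, and truncate at depth $n$ and at all nodes with $Y\ge N$. The right-hand
side is at most $0$. So the probability that $Y$ reaches a value $\ge N$ up to depth $n$ is
at most $Y(v_0)/N$. Letting $n\to\infty$ and then $N\to\infty$ shows that $Y$ is bounded
on almost every path.

Next take $g=e^{-Y}$. For an inner node $v$, let $d_j=Y(v)-Y(w_j)$, so that
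$\sum_jp_jd_j\ge0$. We have $e^d\ge1+d$ for all $d$, and $e^d\ge1+d+\frac12$ for $d\ge1$.
Hence the bracket in \eqref{eq:tel}, which equals $e^{-Y(v)}(\sum_jp_je^{d_j}-1)$, is
non-negative, and it is at least $\frac q2e^{-Y(v)}$ if $v\in W$. The left-hand side of
\eqref{eq:tel} is at most $1$. Truncating at depth $n$ and letting $n\to\infty$ yields
\[ \sum_{v\in W}p_v\,e^{-Y(v)}\;\le\;2/q. \]
This is the expected value of the sum of $e^{-Y(v)}$ over the nodes $v\in W$ on a path. So
on almost every path, that sum is finite and $Y$ is bounded. Such a path contains only
finitely many nodes of $W$.
\end{pf}

\begin{pf}{Thm.~\ref{thm:rp} (Reduction Pair Processor)}
Let $[t]\in\mathbb N$ be the value of $\Pol(t)$ when all variables are $0$. For a term $s$
and $\tau\in\Ann(s)$, put $y(\tau)=[\at{s}{\tau}]$ and
$Y(s)=\sum_{\tau\in\Ann(s)}y(\tau)$. Consider a step from $s$ to
$\{p_1:t_1,\dots,p_k:t_k\}$ with an ADP of $\PP$. Let $y_j(\tau)$ be the sum of
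$[\at{t_j}{\tau'}]$ over all $j$-successors $\tau'$ of $\tau$. Every annotated position
of $t_j$ is a successor, so $Y(t_j)\le\sum_\tau y_j(\tau)$. We have
$\sum_jp_j\,y_j(\tau)\le y(\tau)$ for each $\tau\in\Ann(s)$:
\begin{itemize}
\item If $\tau=\pi$, this is (1) instantiated by $\sigma$, due to (F1).
\item Let $\tau$ be strictly above $\pi$ and $m=\true$. By multilinearity, the value of a
term is an affine function of the value of the subterm at any fixed position, with
coefficients in $\mathbb N$. So by (F2) there are $c,d\in\mathbb N$ with
$y(\tau)=c\cdot[\ell\sigma]+d$ and $y_j(\tau)=c\cdot[\flat(r_j)\sigma]+d$ for all $j$. Now
use (3).
\item Otherwise, $y_j(\tau)\in\{0,y(\tau)\}$ by (F2).
\end{itemize}
Summing over $\tau$ gives $\sum_jp_j\,Y(t_j)\le Y(s)$. If $\pi$ is annotated and the ADP is
in $\PP_>$, take $j$ as in (2). The same three cases show $y_j(\pi)<y(\pi)$ and
$y_j(\tau)\le y(\tau)$ for all other $\tau$. Hence $Y(t_j)<Y(s)$.

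Now take a tree of the problem that uses only $\PP$ from depth $H$ on. Apply
Lemma~\ref{lem:mart} to each subtree rooted at depth $H$, where $W$ consists of the
$A$-nodes that use $\PP_>$ and $q$ is the least probability occurring in $\PP$. It follows
that almost every path has only finitely many $A$-nodes that use $\PP_>$. Let $a$ be the
identity, and let $b$ keep $\PP_\ge$ and apply $\flat$ to $\PP_>$. This is an erasure to
the returned problem, and it preserves every thread of such a path. So
Lemma~\ref{lem:thread} and Thm.~\ref{thm:erase}(b) give soundness.
\end{pf}

\begin{pf}{Thm.~\ref{thm:pr} (Probability Removal Processor)}
Suppose that a tree of $\PP$ or of $(\II,\PP)$ has a live path. By Lemma~\ref{lem:thread},
this path has a thread, and from some point on, its calls form an infinite chain of
$(\ndp(\PP),\np(\PP))$. So if this DP problem is terminating, there are no live paths at
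all. By Lemma~\ref{lem:live}, $\PP$ is then $\AST$ and $(\II,\PP)$ is $\bAST$.

Conversely, take an infinite chain, viewed as a rewrite sequence from
$\ell_0^\#\sigma_0$. We simulate it by steps with $\PP$, using arbitrary VRFs. We maintain
a term $s$ and a position $\tau\in\Ann(s)$ such that $\at{s}{\tau}$ is the current term of
the sequence, starting with $s=\ell_0^\#\sigma_0$ and $\tau=\varepsilon$. For a step with
$\ell^\#\to\at{r}{\rho}$, apply the corresponding ADP at $\tau$ and continue with
$\tau.\rho$, using (F1). For a step with $\np(\PP)$, which is at a position
$\chi\ne\varepsilon$, apply a corresponding ADP with the flag $\true$ at $\tau.\chi$ and
keep $\tau$, using (F2). Each step has just one outcome. So we obtain a tree that consists
of a single live path. It is a chain tree without leaves, and hence $\PP$ is not $\AST$.
\end{pf}

\end{document}
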